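# Coxeter factorizations with Gaudin weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapuy and Douvropoulos proved a product formula for weighted reflection factorizations of Coxeter elements in a well-generated reflection group of rank $n$. Their weights come from parabolic towers and form finitely many $n$-dimensional linear spaces. We prove the same formula, with the same Laplacian, on an irreducible $(2n-1)$-dimensional variety of weights containing all these spaces. We also allow arbitrary weights on any parabolic subgroup of type A. The main step is that, for every complex reflection group, Jucys–Murphy algebras and Gaudin algebras annihilate the same class functions. For real groups we obtain a further extension to unequal parameters, with a case-free proof.

## 1. Introduction

Let $W\subset GL(V)$ be a finite complex reflection group, $n=\dim V$, and $\mathcal R$ its set of reflections. For $\tau\in\mathcal R$, choose a linear form $\alpha_\tau$ with kernel $V^\tau$. A *flat* $Y$ is an intersection of reflecting hyperplanes, possibly $V$ itself. Its pointwise stabilizer $W_Y$ is a *parabolic subgroup*. We write $Y^\circ$ for the set of points of $Y$ whose stabilizer is exactly $W_Y$. Class functions are extended linearly to $\mathbb CW$.

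Suppose that $W$ is irreducible and well generated, with Coxeter number $h$ and Coxeter class $\mathcal C$. For weights $\omega:\mathcal R\to\mathbb C$, put $\omega(\mathcal R)=\sum_\tau\omega(\tau)$ and
$$
F_\omega(t)=\sum_{\ell\ge0}\frac{t^\ell}{\ell!}\sum_{\tau_1\cdots\tau_\ell\in\mathcal C}\omega(\tau_1)\cdots\omega(\tau_\ell),
\qquad
L_\omega=\sum_{\tau\in\mathcal R}\omega(\tau)(1-\tau)|_V .
$$
We ask for which weights one has
$$
F_\omega(t)=\frac{e^{t\omega(\mathcal R)}}{h}\det\bigl(1-e^{-tL_\omega}\bigr).\tag{P}
$$
The set of such weights is Zariski closed.

### Previous results

Chapuy and Stump [CS] proved (P) for constant weights. Burman and Zvonkine [BZ] proved it for all weights when $W$ is a symmetric group.

Chapuy and Douvropoulos [CD, Theorem 1] proved (P) for every $W$ and all *tower weights*. These are the weights that are constant on each $\mathcal R\cap(W_i\setminus W_{i-1})$, for a maximal chain $1=W_0\subset\dots\subset W_n=W$ of parabolic subgroups. Their proof uses the classification. They ask for a case-free proof and for further uniform results [CD, §9].

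Michel [Mi] rederived their theorem for spetsial groups from Lusztig's Fourier transform. His proof is case-free for Weyl groups and concerns the same weights. To my knowledge, tower weights are the largest class for which (P) was known for general $W$.

Product formulas with other exponents are known for weights constant on hyperplane orbits [DHR], and for special families of groups [CD, §9.5].

### New results

Say that a flat $Y$ has *type A* if all irreducible factors of $W_Y$ are of Coxeter type A. This includes $Y=V$.

**Theorem A.** *Let $W$ be any irreducible well-generated complex reflection group. Let $Y$ be a flat of type A, and let $v\in Y^\circ$ and $y\in Y$. Then (P) holds whenever*
$$
\omega(\tau)=\frac{\alpha_\tau(y)}{\alpha_\tau(v)}\qquad\text{for all }\tau\in\mathcal R\setminus W_Y .
$$
*The weights on $\mathcal R\cap W_Y$ are arbitrary. In particular, the weighted number of factorizations of length $n$ is $\frac{n!}{h}\det L_\omega$.*

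For $Y=V$ we call these *Gaudin weights*. Their closure is irreducible of dimension $2n-1$ and contains every tower weight (Lemma 2.2 and Proposition 2.4). So Theorem A strictly extends [CD, Theorem 1] in every rank $n\ge2$. For $B_2$ it gives exactly the weights for which (P) is true.

The case $Y=0$ is the theorem of [BZ]. For $A_7\subset E_8$, Theorem A allows 29 independent weights, whereas a tower allows 8.

To state the result behind Theorem A, let $W$ be any complex reflection group and let $k:\mathcal R\to\mathbb C$ be invariant under conjugation. For a parabolic subgroup $W'$, and for $v\in V^\circ$ and $y\in V$, put
$$
z(W')=\sum_{\tau\in\mathcal R\cap W'}k(\tau)\,\tau,
\qquad
D_y(v)=\sum_{\tau\in\mathcal R}k(\tau)\frac{\alpha_\tau(y)}{\alpha_\tau(v)}\,\tau .
$$
The $D_y(v)$ are the Gaudin elements of Bonnafé and Rouquier [BR]. For fixed $v$ they commute. We call a class function $\phi$:

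- *tower-null* if it vanishes on the unital algebra $\mathbb C[z(W_1),\dots,z(W_r)]$ for every chain $W_1\subset\dots\subset W_r$ of parabolic subgroups;
- *Gaudin-null* if $\phi(D_y(v)^\ell)=0$ for all $v$, $y$ and $\ell\ge0$.

For $k=1$, being tower-null means being tower equivalent to zero in the sense of [CD].

**Theorem B.** *For every finite complex reflection group and every $k$, a class function is tower-null if and only if it is Gaudin-null.*

That Gaudin-null implies tower-null follows from a familiar degeneration (compare [AFV, La]). The converse is the new assertion. We prove it using the intersection cohomology of Calogero–Moser spaces.

Finally, let $(W,S)$ be a finite Coxeter system. Replacing every even entry of its Coxeter matrix by 2 defines a quotient Coxeter group. Let $U$ be the reflection representation of this quotient, viewed as a $W$-module, and put $L^U_\omega=\sum_\tau\omega(\tau)(1-\tau)|_U$. If all reflections are conjugate, then $U=V$.

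**Theorem C.** *Let $W$ be an irreducible finite Coxeter group, and let $k$ be any conjugation-invariant function on $\mathcal R$. Let $Y,v,y$ be as in Theorem A. If $\omega(\tau)=k(\tau)\alpha_\tau(y)/\alpha_\tau(v)$ for all $\tau\notin W_Y$, then*
$$
F_\omega(t)=\frac{e^{t\omega(\mathcal R)}}{h}\det\bigl(1-e^{-tL^U_\omega}\bigr).
$$

The case $Y=V$, $y=v$ is the formula of [DHR] for real groups.

The proofs of Theorems B and C do not use the classification. Neither does the proof of Theorem A for real groups (Remark 5.2). For non-real groups, Theorem A uses the theorem of [CD] as an input.

## 2. Deduction of Theorem A from Theorem B

Write $A_\omega=\sum_\tau\omega(\tau)\tau$. For a Coxeter element $c$, put $\Gamma=\sum_{\chi\in\operatorname{Irr}W}\chi(c^{-1})\chi$. The centralizer of $c$ has order $h$, so $\Gamma$ is $h$ times the indicator function of $\mathcal C$. Hence
$$
F_\omega(t)=h^{-1}\,\Gamma(e^{tA_\omega}).\tag{1}
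$$
For a $W$-module $U$, put $\Pi_U=\sum_j(-1)^j\chi_{\wedge^jU}$. We use the following result.

**Theorem** ([CD, Theorem 2]). *If $W$ is irreducible and well generated, then $\Gamma-\Pi_V$ is tower-null for $k=1$.*

The next lemma is the argument with Lie-like elements from [BZ] and [CD, §6].

**Lemma 2.1.** *If every $\tau\in\mathcal R$ acts on $U$ as a reflection, then for $w\in W$,*
$$
\Pi_U(we^{tA_\omega})=e^{t\omega(\mathcal R)}\det\bigl(1-we^{-tL^U_\omega}\mid U\bigr).
$$

*Proof.* Since $(1-\tau)|_U$ has rank one, the element $1-\tau$ acts on $\wedge U$ as the derivation extending $(1-\tau)|_U$. Thus $\omega(\mathcal R)-A_\omega$ acts as the derivation extending $L^U_\omega$. So $e^{tA_\omega}$ acts on $\wedge^jU$ as $e^{t\omega(\mathcal R)}\wedge^j(e^{-tL^U_\omega})$. Take the alternating sum of traces. ∎

**Lemma 2.2.** *Every tower weight is a limit of Gaudin weights. For every $k$, Gaudin-null class functions are tower-null.*

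*Proof.* We may assume $V^W=0$. Let $V=X_0\supset\dots\supset X_n=0$ be the flats of a maximal chain $(W_i)$. Choose $b_i\in X_{i-1}\setminus X_i$. For $a_1,\dots,a_n\in\mathbb C$, put
$$
v_\epsilon=\sum_i\epsilon^{n-i}b_i,\qquad y_\epsilon=\sum_ia_i\epsilon^{n-i}b_i .
$$
If $\tau\in W_i\setminus W_{i-1}$, then $\alpha_\tau(b_i)\neq0$ and $\alpha_\tau(b_j)=0$ for $j>i$. So $v_\epsilon\in V^\circ$ for small $\epsilon\ne0$, and $\alpha_\tau(y_\epsilon)/\alpha_\tau(v_\epsilon)\to a_i$ as $\epsilon\to0$.

It follows that $D_{y_\epsilon}(v_\epsilon)$ tends to $\sum_ia_i\bigl(z(W_i)-z(W_{i-1})\bigr)$. The $z(W_i)$ commute, so the powers of these limits span the algebra they generate. ∎

**Lemma 2.3.** *Suppose that $k$ vanishes nowhere and that $\phi$ is Gaudin-null. Let $Y$ have type A, and let $v\in Y^\circ$ and $y\in Y$. If $\omega(\tau)=k(\tau)\alpha_\tau(y)/\alpha_\tau(v)$ for $\tau\notin W_Y$, then $\phi(A_\omega^\ell)=0$ for all $\ell\ge0$.*

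*Proof.* Write $A_\omega=A_0+A_1$, where $A_0$ is supported on $W_Y$ and $A_1$ off $W_Y$. Since $W_Y$ fixes $v$ and $y$, it commutes with $A_1$. Hence $\phi_j(a)=\phi(A_1^ja)$ is a class function on $W_Y$.

Let $D'_{y'}(v')$ be any Gaudin element of $W_Y$, and let $r\in\mathbb C$. Then
$$
\lim_{\epsilon\to0}D_{ry+\epsilon y'}(v+\epsilon v')=rA_1+D'_{y'}(v').
$$
So $\phi$ kills all powers of the right side. Expanding in $r$ shows that each $\phi_j$ is Gaudin-null for $W_Y$. By Lemma 2.2 it is tower-null.

A suitable tower algebra of $W_Y$ contains the classical Jucys–Murphy elements of all its factors. It therefore contains the centre of $\mathbb CW_Y$ [Ju]. Thus $\phi_j=0$ for all $j$. Now expand $(A_0+A_1)^\ell$. ∎

*Proof of Theorem A.* By [CD, Theorem 2] and Theorem B, the function $\Gamma-\Pi_V$ is Gaudin-null for $k=1$. Lemma 2.3 gives $\Gamma(e^{tA_\omega})=\Pi_V(e^{tA_\omega})$. Apply (1) and Lemma 2.1. ∎

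**Proposition 2.4.** *For irreducible $W$, the closure of the set of Gaudin weights is irreducible of dimension $2n-1$. For $W=B_2$, it is the set of all weights satisfying (P).*

*Proof.* Irreducibility is clear. At a generic point $(v,y)$, a tangent vector $(\dot v,\dot y)$ is killed by the differential of the parametrization exactly when
$$
\frac{\alpha_H(\dot v)}{\alpha_H(v)}=\frac{\alpha_H(\dot y)}{\alpha_H(y)}
$$
for every reflecting hyperplane $H=\ker\alpha_H$. Call this common value $r_H$.

Suppose that three distinct hyperplanes have equations with $\alpha_1+\alpha_2+\alpha_3=0$. Then $(r_1,r_2,r_3)$ and $(1,1,1)$ are both annihilated by the independent vectors $(\alpha_i(v))_i$ and $(\alpha_i(y))_i$. Hence $r_1=r_2=r_3$.

Any two distinct non-orthogonal hyperplanes lie in such a triple: reflect one in the other. Since $W$ is irreducible, $r_H$ is constant. The kernel is therefore the line spanned by $(v,y)$, and the dimension is $2n-1$.

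For $B_2$, let $a_1,a_2$ and $b_1,b_2$ be the weights on the two classes of reflections. The weighted number of factorizations of length two is $2(a_1+a_2)(b_1+b_2)$, while
$$
\det L_\omega=2(a_1+a_2)(b_1+b_2)+4a_1a_2+4b_1b_2 .
$$
So (P) forces $(a_1+a_2)(b_1+b_2)=2(a_1a_2+b_1b_2)$. This is an irreducible quadric of dimension 3. It contains the Gaudin weights by Theorem A, so it is their closure. ∎

## 3. Calogero–Moser spaces

In this section $W$ and $k$ are arbitrary, and $V^W$ may be nonzero.

### 3.1. Standard facts

For $y\in V$, let $p_y$ be the function $(v,p)\mapsto\langle p,y\rangle$ on $V^\circ\times V^*$. The rational Cherednik algebra at $t=0$ is the subalgebra $\mathbf H$ of $\mathbb C[V^\circ\times V^*]\rtimes W$ generated by $\mathbb C[V]$, $W$ and the commuting Dunkl elements
$$
\xi_y=p_y-\sum_\tau k(\tau)\frac{\alpha_\tau(y)}{\alpha_\tau}\,\tau .
$$
Let $\mathcal Z=\mathcal Z(W,V)$ be the spectrum of its centre. We use two facts.

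**(Z1)** [EG, BR] The variety $\mathcal Z$ is a normal irreducible affine Poisson variety of dimension $2n$. The centre contains $\mathbb C[V]^W$ and the invariant polynomials in the $\xi_y$. The resulting morphism
$$
(\pi,\pi^\vee):\mathcal Z\longrightarrow V/W\times V^*/W
$$
is finite. Functions pulled back by $\pi$ Poisson commute, and $\pi^{-1}(V^\circ/W)=(V^\circ\times V^*)/W$.

**(Z2)** [BG, Proposition 3.7 and Theorem 7.8] There are finitely many symplectic leaves in $\mathcal Z$. They are smooth, connected, locally closed subvarieties.

The $\mathbb C^\times$-action $\lambda(v,p)=(\lambda v,\lambda^{-1}p)$ extends to $\mathcal Z$. Because $(\pi,\pi^\vee)$ is finite and equivariant, the points having a limit as $\lambda\to0$, respectively $\lambda\to\infty$, form the sets
$$
\Lambda^+=(\pi^\vee)^{-1}(0),\qquad \Lambda^-=\pi^{-1}(0).
$$
The fixed locus $\Lambda^+\cap\Lambda^-$ is finite, and $\Lambda^+$ is finite over $V/W$.

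The function $\mathrm{eu}(v,p)=\langle p,v\rangle$ is $\mathbb C^\times$-invariant. It is regular on $\mathcal Z$, since it equals $\sum_ix_i\xi_{y_i}+z(W)$ for dual bases $(x_i)$ and $(y_i)$.

The next lemma is an étale form of the centralizer construction of Bezrukavnikov and Etingof [BE].

**Lemma 3.1.** *Let $W'$ be a parabolic subgroup, and put $V'=\{v:\alpha_\tau(v)\ne0\text{ for all }\tau\notin W'\}$. The identity of $(V^\circ\times V^*)/W'$ extends to an isomorphism between $\mathcal Z(W,V)\times_{V/W}V'/W'$ and the part of $\mathcal Z(W',V)$ over $V'/W'$.*

*Proof.* By Steinberg's theorem, the stabilizers of points of $V'$ lie in $W'$. So $R=\mathbb C[V']^{W'}$ is étale over $\mathbb C[V]^W$. By flatness, the centre of $\mathbf H_R=R\otimes_{\mathbb C[V]^W}\mathbf H$ is the coordinate ring of the fibre product in the statement.

The variety $V\times_{V/W}V'/W'$ is a disjoint union of copies of $V'$ indexed by $W/W'$. Let $e\in\mathbf H_R$ be the idempotent of the diagonal copy. The elements $w_1ew_2^{-1}$, for coset representatives $w_1,w_2$, form a full system of matrix units. Thus $\mathbf H_R$ and $e\mathbf H_Re$ have the same centre, and $e\mathbf H_Re$ is generated by the matrix entries of the generators of $\mathbf H_R$.

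We compute these entries in $\mathbb C[V^\circ\times V^*]\rtimes W'$. Functions and group elements give $\mathbb C[V']$ and $W'$. The other entries have the form $e\xi_ywe$. For $w\in W'$ this is $\xi'_yw$, where $\xi'_y$ is the Dunkl element of $W'$. For $w\notin W'$ it is a combination of terms $\alpha_\tau^{-1}\tau w$ with $\tau w\in W'$. In that case $\tau\notin W'$, so $\alpha_\tau^{-1}\in\mathbb C[V']$.

Hence $e\mathbf H_Re$ is the Cherednik algebra of $W'$ localized to $V'$. Take centres. ∎

### 3.2. Spectral cycles

Let $E$ be a finite-dimensional $W$-module. Make $\mathbb C[V^\circ]\otimes E$ a module over $\mathbb C[V^\circ\times V^*]\rtimes W$ by letting $W$ act diagonally and $p_y$ act by $D_y(v)$.

Let $\Sigma_E$ be the cycle of this module on $V^\circ\times V^*$: the sum of the components of its support, counted with their generic lengths. It is invariant under $W\times\mathbb C^\times$, and each component is finite and surjective over $V^\circ$. Its fibre over a generic $v$ is the joint spectrum of the $D_y(v)$ on $E$, with multiplicities.

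Define $\Sigma_\phi$ for all class functions $\phi$ by linearity. If its fibre over a generic $v$ is $\sum_pm_p[p]$, then $\phi(D_y(v)^\ell)=\sum_pm_p\langle p,y\rangle^\ell$. Therefore
$$
\phi\text{ is Gaudin-null}\iff\Sigma_\phi=0.\tag{2}
$$

We identify $W$-invariant cycles on $V^\circ\times V^*$ with cycles on its free quotient in $\mathcal Z$. The $\xi_y$ kill $1\otimes E$. So their invariant polynomials without constant term, being central, kill the whole module. Hence $\Sigma_E$ is supported on $\Lambda^+$. Also, $\mathrm{eu}$ acts on the module by $D_v(v)=z(W)$.

### 3.3. Intersection cohomology

For a variety $M$ of pure dimension $m$, let $I_M$ be its intersection complex with complex coefficients. We normalize it to be the constant sheaf in degree 0 on the smooth locus.

For $j>0$, the support of $\mathcal H^j(I_M)$ has codimension greater than $j$. For $F$ closed, Verdier duality gives
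$$
H^i_F(M,I_M)=H_c^{2m-i}(F,I_M)^*.
$$
We also use the decomposition theorem [BBD]: the direct image of $I_M$ under a proper morphism is a direct sum of shifted intersection complexes of local systems.

**Lemma 3.2.** *Let $M^\circ\subset M$ be smooth, open and dense, and let $F\subset M$ be a closed subvariety. The class of any codimension-$d$ cycle of $M^\circ$ supported on $F$ is the restriction of a class in $H_F^{2d}(M,I_M)$.*

*Proof.* Take a resolution $r:\widetilde M\to M$ that is an isomorphism over $M^\circ$. The closure of the cycle has a class in $H^{2d}_{r^{-1}F}(\widetilde M,\mathbb C)$. The decomposition theorem gives a projection $Rr_*\mathbb C\to I_M$ that is the identity on $M^\circ$. Apply it to this class. ∎

We call such a class a *lift* of the cycle.

**Lemma 3.3.** *Let $\Omega\subset V/W$ be Zariski open, and let $F\subset\pi^{-1}(\Omega)$ be a closed subvariety that is finite over $\Omega$. Let $\mathcal U\subset\Omega$ be open in the Euclidean topology. Then*
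$$
H^i_F(\pi^{-1}\mathcal U,I_{\mathcal Z})=0\qquad\text{for }i<2n.
$$
*In degree $2n$, a class is zero if it vanishes over some dense Zariski open subset of $\Omega$.*

*Proof.* Hamiltonian vector fields integrate to local analytic automorphisms of $\mathcal Z$, and they span the tangent spaces of the leaves. So the stalk dimensions of $\mathcal H^j(I_{\mathcal Z})$ are constant along each leaf. For $j>0$, this sheaf is thus nonzero only on leaves $\mathcal L$ with $\dim\mathcal L<2n-j$.

The components of $\pi$ Poisson commute on the symplectic variety $\mathcal L$. Hence
$$
2\dim(F\cap\mathcal L)\le2\dim\pi(\mathcal L)\le\dim\mathcal L .
$$
Suppose that $H^a_c(F\cap\pi^{-1}\mathcal U,\mathcal H^j(I_{\mathcal Z}))\ne0$. If $j>0$, the estimate and (Z2) give $a+j<2n$. If $j=0$, then $a\le2\dim F\le2n$.

Thus $H_c^i(F\cap\pi^{-1}\mathcal U,I_{\mathcal Z})$ vanishes for $i>2n$, and also for $i=2n$ when $\dim F<n$. Duality gives the first assertion. It also gives vanishing in degree $2n$ when $\dim F<n$.

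Apply this last statement to the part of $F$ over the complement of the dense open subset. The long exact sequence for supports gives the second assertion. ∎

**Lemma 3.4.** *We have $H^i_c(\pi^{-1}(0),I_{\mathcal Z})=0$ for $i<2n$.*

*Proof.* The variety $\mathcal Z$ is normal, its fixed locus is finite, and $I_{\mathcal Z}$ is equivariant. Braden's hyperbolic localization theorem [Br, Theorem 1], applied to the inverse action, gives
$$
H^i_c(\Lambda^-,I_{\mathcal Z})\cong H^i_{\Lambda^+}(\mathcal Z,I_{\mathcal Z}).
$$
Apply Lemma 3.3 with $F=\Lambda^+$. ∎

## 4. Proof of Theorem B

**Proposition 4.1.** *Assume that $V^W=0$ and $n\ge1$. Let $\phi$ be a linear combination of irreducible characters on which $z(W)$ acts by one scalar $\mu$. If the restriction of $\phi$ to every proper parabolic subgroup is Gaudin-null, then $\phi$ is Gaudin-null.*

*Proof.* If $n=1$, each $D_y(v)$ is a multiple of $z(W)$. So $\phi(D_y(v)^\ell)$ is a multiple of $\phi(1)$, which is zero.

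Now let $d=n-1\ge1$. We pass to a Hamiltonian reduction $X$ of $\mathcal Z$, in which the spectral cycle has compact closure. We show that the cycle is detected by its class in compactly supported intersection cohomology. We then show that this class vanishes.

**Step 1. The reduction.** Let $M=\mathrm{eu}^{-1}(\mu)\subset\mathcal Z$, with its reduced structure. Grade $\mathbb C[M]$ by the $\mathbb C^\times$-action, so that linear forms on $V$ have degree 1. The common zero set of the functions of positive degree is $M\cap\Lambda^-$. All stabilizers outside this set are finite. So there is a geometric quotient
$$
X=(M\setminus\Lambda^-)/\mathbb C^\times=\operatorname{Proj}\bigoplus_{i\ge0}\mathbb C[M]_i .
$$
It has a projective morphism $g:X\to X_0$ onto its image $X_0\subset\operatorname{Spec}\mathbb C[M]_0$. The map $\pi$ induces a morphism
$$
q:X\longrightarrow P=\mathbb P(V)/W .
$$

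Let $O\subset X_0$ be the finite set of points that are images of fixed points of $M$. The orbit closure of a point contains a fixed point exactly when that point lies in $\Lambda^+\cup\Lambda^-$. Hence $g$ is an isomorphism over $X_0\setminus O$, and
$$
K:=g^{-1}(O)=\bigl((M\cap\Lambda^+)\setminus\Lambda^-\bigr)/\mathbb C^\times .
$$
The variety $K$ is compact and has finite fibres over $P$. In particular, $\dim K\le d$.

**Step 2. Local charts.** Fix $b\in V\setminus0$. Its stabilizer $W'$ is a proper parabolic subgroup. Let $V_0=b^\perp$ for a $W$-invariant Hermitian form. Put $\mathcal Z'=\mathcal Z(W',V_0)$, with projection $\pi':\mathcal Z'\to V_0/W'$. It has dimension $2d$.

Write $v=ab+x$ with $x\in V_0$. Then $\mathcal Z(W',V)=T^*\mathbb C\times\mathcal Z'$ and $\mathrm{eu}=ap_b+\mathrm{eu}'$. So the locus $\{a=1,\ \mathrm{eu}=\mu\}$ is a copy of $\mathcal Z'$.

Let $N\subset W$ be the stabilizer of the line $\mathbb Cb$, and put $G=N/W'$. For a small ball $B\subset V_0$ around 0, put $\mathcal U=B/W'$. The map $x\mapsto[b+x]$ identifies $\mathcal U/G$ with a neighbourhood of $[b]$ in $P$. By Lemma 3.1, the preimage of this neighbourhood in $M\setminus\Lambda^-$ is $(\mathbb C^\times\times\pi'^{-1}\mathcal U)/G$. We obtain a map
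$$
\rho:\pi'^{-1}(\mathcal U)\longrightarrow q^{-1}(\mathcal U/G),
$$
which is the quotient by the finite group $G$.

Thus $X$ has pure dimension $2d$. On this chart $I_X=(\rho_*I_{\mathcal Z'})^G$. In particular,
$$
H_c^i(q^{-1}[b],I_X)=H^i_c(\pi'^{-1}(0),I_{\mathcal Z'})^G.\tag{3}
$$
By Lemma 3.4 and base change, $R^iq_!I_X=0$ for $i<2d$. Since $P$ is compact, the Leray spectral sequence gives
$$
H_c^{2d}(X,I_X)=H^0(P,R^{2d}q_!I_X).\tag{4}
$$
So a class in $H_c^{2d}(X,I_X)$ is zero if its restriction to every fibre of $q$ is zero.

**Step 3. Detecting the cycle.** Let $P^\circ\subset P$ be the dense open image of the regular lines whose stabilizers consist of scalars. Then $X^\circ=q^{-1}(P^\circ)$ is smooth and dense in $X$. Over $X^\circ$, the map $\{(v,p):\langle p,v\rangle=\mu\}\to X$ is a principal bundle under $W\cdot\mathbb C^\times$.

By §3.2, the cycle $\Sigma_\phi$ is invariant and supported on $M\cap\Lambda^+$. It therefore descends to a codimension-$d$ cycle $\overline\Sigma$ of $X^\circ$ supported on $K$. Choose a lift $\sigma\in H_K^{2d}(X,I_X)$ by Lemma 3.2. By (2), it suffices to prove $\sigma=0$.

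The decomposition theorem gives $Rg_*I_X\cong I_{X_0}\oplus C$, with $C$ supported on $O$. Since $X_0$ has pure dimension $2d>0$, the support condition and duality give $H_O^{2d}(X_0,I_{X_0})=0$. Hence $H^{2d}_K(X,I_X)=H^{2d}(O,C)$, which is a direct summand of $H_c^{2d}(X,I_X)$. Therefore
$$
H_K^{2d}(X,I_X)\longrightarrow H_c^{2d}(X,I_X)\quad\text{is injective}.\tag{5}
$$
This is a form of the nondegeneracy of intersection forms on exceptional fibres; compare [dCM].

By (3), (4) and (5), it remains to show, for each $b$, that $\rho^*\sigma$ restricts to zero in $H_c^{2d}(\pi'^{-1}(0),I_{\mathcal Z'})$.

**Step 4. Deformation to the parabolic subgroup.** Keep the notation of Step 2, and let $V'$ be as in Lemma 3.1. Put
$$
\Omega=\{(x,u)\in V_0\times\mathbb C:\ b+ux\in V'\}.
$$
This affine open set is $W'$-stable and contains $\{0\}\times\mathbb C$ and $V_0\times\{0\}$. Let $\Omega^\circ$ be the part where $x$ is regular for $W'$. Let $\mathcal N\subset\mathcal Z'\times\mathbb C$ be the preimage of $\Omega/W'$.

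For $y\in V_0$ and $(x,u)\in\Omega^\circ$, define
$$
D_y^u(x)=\sum_{\tau\in W'}k(\tau)\frac{\alpha_\tau(y)}{\alpha_\tau(x)}\,\tau
+u\sum_{\tau\notin W'}k(\tau)\frac{\alpha_\tau(y)}{\alpha_\tau(b+ux)}\,\tau .
$$
For $u\ne0$ this equals $uD_y(b+ux)$. So these elements commute for each $(x,u)$.

Let $p_y$ act on $\mathbb C[\Omega^\circ]\otimes E$ by $D^u_y(x)$. As in §3.2, we obtain by linearity a codimension-$d$ cycle $\widetilde\Sigma_\phi$ on the smooth open part of $\mathcal N$ over $\Omega^\circ/W'$.

These modules are flat over the $u$-line. So the intersection of $\widetilde\Sigma_\phi$ with a slice $u=u_0$ is the cycle of the specialized modules. Two slices matter.

- At $u=0$ we get the spectral cycle of $\phi|_{W'}$. It is zero by the hypothesis and (2).
- At $u=1$ we get the slice $a=1$ of $\Sigma_\phi$. On $\rho^{-1}(X^\circ)$ this is $\rho^*\overline\Sigma$.

Next we control the support along the hyperplanes of $W'$. The Dunkl element of $W'$ acts by
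$$
\xi'_y(f\otimes e)=\sum_{\tau\in W'}k(\tau)\alpha_\tau(y)\frac{f-\tau f}{\alpha_\tau}\otimes\tau e
+u\sum_{\tau\notin W'}k(\tau)\frac{\alpha_\tau(y)\,f}{\alpha_\tau(b+ux)}\otimes\tau e .
$$
It therefore preserves $\mathbb C[\Omega]\otimes E$. So $\mathbb C[\Omega]\otimes E$ is a $\mathbb C[\mathcal N]$-module that is finitely generated over $\mathbb C[\Omega]^{W'}$. Let $F\subset\mathcal N$ be its support for $E=\mathbb CW$. Then $F$ is finite over $\Omega/W'$ and supports $\widetilde\Sigma_\phi$.

Choose a lift $\widetilde\sigma\in H_F^{2d}(\mathcal N,I_{\mathcal N})$ of $\widetilde\Sigma_\phi$. The complex $I_{\mathcal N}$ is the pullback of $I_{\mathcal Z'}$. So $\widetilde\sigma$ restricts on each slice to a lift $\sigma_u$ of the specialized cycle.

Lemma 3.3 gives $\sigma_0=0$. It also gives $\sigma_1=\rho^*\sigma$ over $\mathcal U$, as classes supported on the union of the slice of $F$ and $\rho^{-1}K$. The lemma applies to this union because $\rho^{-1}K$ is obtained by base change from $M\cap\Lambda^+$, which is finite over $V/W$.

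Finally, $F$ meets $\pi'^{-1}(0)\times[0,1]$ in a compact set. Hence $\widetilde\sigma$ defines a compactly supported class on this product. By homotopy invariance, $\sigma_0$ and $\sigma_1$ have the same image in $H_c^{2d}(\pi'^{-1}(0),I_{\mathcal Z'})$. The image of $\rho^*\sigma$ is therefore zero, as required. ∎

*Proof of Theorem B.* One implication is Lemma 2.2. For the other, we induct on $|W|$. For the trivial group, both conditions say $\phi(1)=0$. Otherwise we may assume $V^W=0$.

Let $\phi$ be tower-null. As in [CD, Lemma 7.2], write $\phi=\sum_\mu\phi_\mu$ according to the scalar by which $z(W)$ acts. Then $\phi_\mu(a)=\phi(e_\mu a)$, where the spectral projector $e_\mu$ is a polynomial in $z(W)$. We can append $W$ to any chain, so each $\phi_\mu$ is tower-null.

The restrictions of $\phi_\mu$ to proper parabolic subgroups are then tower-null, and hence Gaudin-null by induction. By Proposition 4.1, each $\phi_\mu$ is Gaudin-null, and so is $\phi$. ∎

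Theorem B also strengthens the main result of [Mi]. Let $W$ be a Weyl group, let $k=1$, and let $f$ be the truncated Lusztig Fourier transform. Michel proves that $\chi-f(\chi)$ is tower-null for every $\chi$. By Theorem B, $\Sigma_{f(\chi)}=\Sigma_\chi$.

The Calogero–Moser cellular characters of [BR] are the sums $\sum_\chi\operatorname{mult}_\Lambda(\Sigma_\chi)\,\chi$, where $\Lambda$ runs over the components of $\Sigma_{\mathbb CW}$. Since the matrix of $f$ is symmetric, we obtain the following.

**Corollary 4.2.** *At equal parameters, every Calogero–Moser cellular character of a Weyl group is fixed by the truncated Lusztig Fourier transform.*

## 5. Real groups: proof of Theorem C

Let $(W,S)$ be a finite Coxeter system, possibly reducible, and let $c$ be a product of all the simple reflections. Put $\Gamma_W=\sum_\chi\chi(c)\chi$ and $\Pi_W=\Pi_U$, with $U$ as in §1. Since characters of $W$ are real, $\Gamma_W=\Gamma$ when $W$ is irreducible.

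Each conjugacy class $\mathcal O$ of reflections meets $S$ in a connected component of the graph of odd Coxeter labels. Thus $U=\bigoplus_{\mathcal O}U_{\mathcal O}$, where $U_{\mathcal O}$ is irreducible of dimension $|S\cap\mathcal O|$. Elements of $\mathcal O$ act on $U_{\mathcal O}$ as reflections, and the other reflections act trivially.

Let $\kappa:S\to\mathbb C$ be constant on conjugacy classes. Put $Z_\kappa=\sum_{s\in S}\kappa_s\bar s$, where $\bar s\in\mathbb CW$ is the average of the conjugacy class of $s$. Every central linear combination of reflections has this form. For a class function $\Phi$, put $\Phi^\kappa(a)=\Phi(ae^{Z_\kappa})$.

**Proposition 5.1.** *For $J\subset S$, and for both $\Phi=\Gamma$ and $\Phi=\Pi$,*
$$
\Phi_W^\kappa\big|_{W_J}=\prod_{s\in S\setminus J}(2\sinh\kappa_s)\cdot\Phi_{W_J}^{\kappa|_J}.
$$

The proof for $\Gamma$ combines Springer's determinant argument with a trace computation on induced modules. See [GP, Chapter 9] for these techniques, and [Do] for the use of Hecke algebras in counting factorizations. For Weyl groups, the identity is suggested by Lusztig's work on Coxeter varieties [Lu].

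*Proof for $\Pi$.* The central element $\sum_s\kappa_s(1-\bar s)$ has trace $2\kappa_{\mathcal O}\dim U_{\mathcal O}$ on $U_{\mathcal O}$. So it acts there by $2\kappa_{\mathcal O}$. Lemma 2.1 gives
$$
\Pi_W^\kappa(w)=\prod_{\mathcal O}\det\bigl(e^{\kappa_{\mathcal O}}-e^{-\kappa_{\mathcal O}}w\mid U_{\mathcal O}\bigr).
$$
The restriction of $U_{\mathcal O}$ to $W_J$ is the sum of the corresponding modules for the classes of $W_J$ inside $\mathcal O$, together with $|(S\setminus J)\cap\mathcal O|$ trivial modules. The identity follows.

*Proof for $\Gamma$.* Both sides are entire in $\kappa$, so we may take $\kappa$ near 0. Let $\mathscr H$ be the Iwahori–Hecke algebra with relations $(T_s-e^{\kappa_s})(T_s+e^{-\kappa_s})=0$. It is semisimple. Its irreducible characters $\chi_\kappa$ deform those of $W$ continuously and compatibly with parabolic induction.

If $W$ is irreducible, then $T_c^h=T_{w_0}^2$ is central. In the representation with character $\chi_\kappa$, we have $\det T_s=\pm e^{\kappa_s\chi(s)}$. Taking determinants and using continuity, $T_c^h$ acts by $\theta^h$, where
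$$
\theta=\exp\Bigl(\sum_s\kappa_s\chi(s)/\chi(1)\Bigr).
$$
So $\theta^{-1}T_c$ has order dividing $h$, and its trace is independent of $\kappa$. Hence $\chi_\kappa(T_c)=\theta\chi(c)$, for every ordering of the factors of $c$. This extends to reducible $W$ by tensor products. Since $e^{Z_\kappa}$ acts by $\theta$, we get
$$
\Gamma_W^\kappa=\sum_\chi\chi_\kappa(T_c)\,\chi .
$$

Let $\psi\in\operatorname{Irr}W_J$, and let $E_\psi$ be the corresponding $\mathscr H_J$-module. By Frobenius reciprocity, the coefficient of $\psi$ in $\Gamma_W^\kappa|_{W_J}$ is the trace of $T_c$ on
$$
\mathscr H\otimes_{\mathscr H_J}E_\psi=\bigoplus_{x\in W^J}T_x\otimes E_\psi ,
$$
where $W^J$ is the set of minimal coset representatives.

Choose a dominant vector $b$ with stabilizer $W_J$, and let $\alpha_s$ be the simple roots. Deodhar's lemma gives
$$
T_sT_x=
\begin{cases}
T_{sx},&\alpha_s(xb)>0,\\
T_{sx}+2\sinh\kappa_s\,T_x,&\alpha_s(xb)<0,\\
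T_xT_{x^{-1}sx},&\alpha_s(xb)=0.
\end{cases}
$$
In the first two cases $sx\in W^J$. In the third, $x^{-1}sx\in J$.

Expand the action of $T_c$, and consider a term that starts and ends in the summand indexed by $x$. The letters at which it changes summand are distinct simple reflections whose product fixes $xb$. Their roots are linearly independent, so each of them fixes $xb$. But the first such letter must move $xb$. Hence the term never changes summand.

This requires $\alpha_s(xb)\le0$ for all $s$, that is, $xb=w_0b$. For this unique $x$, the letters in $w_0Jw_0$ contribute each $T_{s'}$ with $s'\in J$ exactly once. The remaining letters contribute the scalar $\prod_{s\notin J}2\sinh\kappa_s$. The trace is therefore
$$
\prod_{s\notin J}(2\sinh\kappa_s)\cdot\psi_\kappa(T_{c_J}),
$$
where $c_J$ is a Coxeter element of $W_J$. This is the required coefficient. ∎

*Proof of Theorem C.* Put $\phi_W=\Gamma_W-\Pi_W$. Every maximal chain of parabolic subgroups is conjugate to a chain $1=W_0\subset\dots\subset W_n=W$ of standard ones. Let $Z_i$ be any central linear combination of reflections in $\mathbb CW_i$.

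By Proposition 5.1, the value $\phi_{W_n}(e^{Z_1}\cdots e^{Z_n})$ is a multiple of
$$
\phi_{W_{n-1}}(e^{Z_1}\cdots e^{Z_{n-2}}e^{Z'}),
$$
where $Z'$ is again a central combination of reflections in $\mathbb CW_{n-1}$. Since $\phi_{W_0}=0$, induction shows that all these values vanish.

Take $Z_i=a_iz(W_i)$ and expand in the $a_i$. This shows that $\phi_W$ is tower-null for every $k$. By Theorem B it is Gaudin-null.

If $k$ vanishes nowhere, the theorem now follows from Lemma 2.3, equation (1) and Lemma 2.1. The general case follows by continuity in $k$. ∎

**Remark 5.2.** If $\kappa$ is constant on each irreducible component, the proof for $\Pi$ works equally well with the reflection representation in place of $U$. For $k=1$, only such $\kappa$ occur in the induction above, because $|\mathcal O|=|S\cap\mathcal O|\,h/2$ in an irreducible Coxeter group. So $\Gamma-\Pi_V$ is tower-null by the same argument. Theorem A is therefore proved case-free for all finite Coxeter groups, including the non-crystallographic ones.
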